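\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\F}{\mathsf{F}}
\newcommand{\now}{\mathrm{now}}
\newcommand{\later}{\mathrm{later}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\eprod}{\times^{\mathrm{e}}}

\title{Temporal Logics on Expanding Domains and\\ Satisfiability Over Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An expanding-domain model consists of a linearly ordered flow of time and, for each time, a structure whose elements persist at all later times. We study logics on such models whose temporal operator is ``eventually''. Hampson and Kurucz showed that the one-variable first-order logic with counting is decidable over finite flows and undecidable over the natural numbers. They left it open over the class of all linear orders and over the rationals. We prove that satisfiability is decidable in both cases, and that it is Ackermann-complete. Decidability also holds when the domains carry a linear order or a transitive relation, which covers the expanding products $\mathbf{K4.3}\eprod\mathbf{K4.3}$, $\mathbf{K4.3}\eprod\mathbf{K4}$ and $\mathbf{S4.3}\eprod\mathbf{S4}$. The proofs treat new domain elements like the junk threads of alternating register automata. As an application, we decide the monodic two-variable fragment with counting over the same flows.
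\end{abstract}

\section{Introduction}

\subsubsection*{Context}

First-order temporal logic has few decidable fragments. The best known are the monodic ones of \citet{HWZ00}, in which temporal operators apply only to formulae with at most one free variable. Their decidability depends on the absence of equality \citep{DFL02}, so they cannot say that a property holds of at most one element.

\citet{HK15} isolated the effect of counting. Their logic FOLTL$^{\neq}$ has one variable, quantifiers that count up to two, and the single temporal operator ``eventually''. With constant or decreasing domains, they proved it undecidable over $\Nat$, over finite linear orders, over all linear orders, over $\Rat$ and over $\mathbb{R}$. With expanding domains, they proved it undecidable over $\Nat$, but decidable and Ackermann-hard over finite linear orders. The remaining expanding cases are the open entries of their classification \citep[Figure~1]{HK15}: all linear orders, where they showed satisfiability to be co-r.e., and the flows $\Rat$ and $\mathbb{R}$. Recently, \citet{AHKMW25} extended the decidability result for finite flows to the monodic two-variable fragment with counting and to the monodic guarded fragment.

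The same gap occurs for products of modal logics, where the domain carries an accessibility relation. With constant domains, products of transitive logics such as $\mathbf{K4}$, $\mathbf{S4}$ and $\mathbf{K4.3}$ are undecidable \citep{GKWZ05}. With expanding domains, \citet{GKWZ06} used Kruskal's Theorem to obtain decidability when time is a finite linear order or a finite transitive tree, whereas time $\Nat$ gives undecidability \citep{KWZ05}. The recent decision procedures for the intuitionistic modal logic $\mathbf{IK4}$ \citep{Piazza26,GKMS26} concern structures that expand along a branching order. To our knowledge, the case of arbitrary linear time has remained open. For an interval temporal logic, the rationals were shown to be a decidable case by \citet{MPS14}, also by means of well-quasi-orders.

Our starting point is the work of \citet{JL11} on alternating one-register automata over data trees, which builds on that of \citet{DL09} over data words. They abstract a configuration by counting the data that carry each set of states, and they allow runs to acquire arbitrary ``junk'' threads. Junk never helps acceptance, so the abstract system is downward compatible with a well-quasi-order in the sense of \citet{FS01}, and nonemptiness is decidable.

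\subsubsection*{Contribution}

We show that FOLTL$^{\neq}$ with expanding domains is decidable over the class of all linear orders and over $\Rat$, which answers the questions of Hampson and Kurucz for those flows. The same proof applies to domains that are linearly ordered or transitive (Theorem~\ref{th:dec}). Hence the expanding products of $\mathbf{K4.3}$ or $\mathbf{S4.3}$ with each of $\mathbf{Diff}$, $\mathbf{K4}$, $\mathbf{S4}$, $\mathbf{K4.3}$ and $\mathbf{S4.3}$ are decidable. For FOLTL$^{\neq}$, we determine the complexity: both problems are Ackermann-complete (Theorem~\ref{th:ack}). We also obtain decidability of the monodic two-variable fragment with counting (Theorem~\ref{th:c2}). We do not settle the flow $\mathbb{R}$.

In an expanding domain, elements behave like threads and new elements like junk. As for register automata, the finite configurations that have a future form a downward-closed set, which is therefore described by finitely many forbidden patterns. Jurdzi\'nski and Lazi\'c search through runs with as little junk as possible. That is not available here, since time need not proceed in steps. We instead add junk freely wherever the patterns permit, which leaves finitely many ``templates'' for the state of the domain. Whether the templates can be arranged along a linear order is then decided by the mosaic method \citep{Reynolds97,MMR00}.

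The main difficulty is that adding junk at one time may change the whole future, and that this has to be done at all times of an order which need not be well-founded. We overcome it by a finite forward construction in which each witness has a lower rank than the request that it serves. Either the construction succeeds, or it exposes a new forbidden pattern of bounded size. The lower bound comes from a formula that forces a set of times to be finite in every linear order, while allowing it to be of Ackermannian size.

\section{Preliminaries}

We recall what is needed about well-quasi-orders, define the logics, and then introduce the two kinds of finite object on which the decision procedure operates: templates and mosaics.

\subsection{Well-Quasi-Orders}

A sequence $a_0,a_1,\ldots$ in a quasi-order is \emph{bad} iff there are no $i<j$ with $a_i\leq a_j$. A \emph{well-quasi-order} is one without infinite bad sequences. Consider finite sets, finite linear orders or finite forests (under the ancestor relation), labelled from a fixed finite alphabet. In each case, embeddability as an induced labelled substructure is a well-quasi-order, by Dickson's Lemma, Higman's Lemma \citep{Higman52} and Kruskal's Theorem \citep{Kruskal60} respectively.

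Let $A_0(n)=n+1$ and $A_{j+1}(n)=A_j^{n+1}(n)$, where the exponent denotes iteration. The value $A_j(n)$ exceeds $n$ and is monotone in $j$ and $n$. Also, $A_j(1)>j$ and $A_2(n)=2^{n+1}(n+1)-1\geq n^3$. The class \textsc{Ackermann} consists of the problems solvable in time $A_m(m)$, where $m$ is primitive recursive in the input size. Hardness is under primitive recursive reductions \citep{Schmitz16}.

The following is a crude form of the bounds of \citet{FFSS11}. We include the proof because we need uniformity in $j$ and $d$. Members of $\{1,\ldots,p\}\times\Nat^d$ are compared by equality in the first component and pointwise in the second.

\begin{proposition}\label{pr:length}
Let $j\geq 2$ and $n\geq\max(p,d,1)$. If the $i$th vector of a bad sequence in $\{1,\ldots,p\}\times\Nat^d$ has entries at most $A_j(n+i)$ for all $i\geq 0$, then the sequence has length at most $A_{j+2d+3}(n)$.
\end{proposition}

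\begin{proof}
A \emph{cell} of dimension $e$ is obtained by fixing the first component and all but $e$ of the entries. We maintain a list of cells that cover the rest of the sequence, beginning with $p$ cells of dimension $d$. The $i$th member lies in some listed cell, of dimension $e$ say. Any later member in that cell is smaller in one of the free entries. We can therefore replace the cell by at most $e\cdot A_j(n+i)$ cells of dimension $e-1$. The numbers of listed cells of dimensions $d,\ldots,0$ form a vector that decreases lexicographically. Before step $i$, its entries are at most
\[p+d\,i\,A_j(n+i)\;\leq\;A_j(n+i)^3\;\leq\;A_{j+1}(n+i).\]

It suffices to show, for all $n\geq 1$, that a lexicographically decreasing sequence in $\Nat^e$ whose $i$th member has entries at most $A_{j+1}(n+i)$ has a length $\ell$ with $n+\ell\leq A_{j+1+2e}(n)$. That is clear for $e=0$. A sequence in $\Nat^{e+1}$ splits into at most $A_{j+1}(n)+1$ blocks with constant first entry. Writing $J=j+1+2e$ and applying the inductive hypothesis to the blocks in turn, we get
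\[n+\ell\;\leq\;A_J^{A_{j+1}(n)+1}(n)\;\leq\;A_{J+1}(A_{j+1}(n))\;\leq\;A_{J+2}(n).\qedhere\]
\end{proof}

\subsection{Temporal Logics on Expanding Domains}

\subsubsection*{Formulae and Models}

Formulae are given by the following grammar, where $P$ ranges over propositional variables:
\[\varphi\;::=\;P\,\mid\,\neg\varphi\,\mid\,\varphi\wedge\varphi\,\mid\,\F\varphi\,\mid\,\Diamond\varphi\]
A \emph{frame} is a set with a binary relation $R$. We consider three \emph{kinds}: \emph{difference} frames, where $R$ is inequality; \emph{linear} frames, where $R$ is a strict linear order; and \emph{transitive} frames. A \emph{model} consists of:
\begin{itemize}
\item a nonempty strict linear order $\tuple{T,<}$, its \emph{flow};
\item a frame $\tuple{D,R}$;
\item nonempty sets $D_t\subseteq D$ for $t\in T$, such that $D_t\subseteq D_u$ whenever $t<u$;
\item for each $t\in T$ and each variable, the set of elements of $D_t$ at which it holds.
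\end{itemize}
Formulae are evaluated at a time $t$ and an element $x\in D_t$. The modal clauses are:
\begin{align*}
t,x\models\F\psi &\;\Leftrightarrow\; u,x\models\psi\text{ for some }u>t,\\
t,x\models\Diamond\psi &\;\Leftrightarrow\; t,y\models\psi\text{ for some }y\in D_t\text{ with }xRy.
\end{align*}
A \emph{setting} is a kind of frame together with a choice of flows: either all linear orders, or only $\Rat$. We call the latter settings \emph{dense}. A formula is \emph{satisfiable} in a setting iff it holds at some time and element of one of the setting's models.

Over difference frames, $\Diamond$ means ``for some other element'', and the logic is a notational variant of FOLTL$^{\neq}$ \citep[Section~2.3]{HK15}. There we write $\exists\psi$ for $\psi\vee\Diamond\psi$ and $\forall\psi$ for $\neg\exists\neg\psi$. We also write $\F^+\psi$ for $\psi\vee\F\psi$ and $\mathsf{G}^+\psi$ for $\neg\F^+\neg\psi$.

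\begin{example}\label{ex:ticks}
For $k\geq 2$, we define a formula $\eta_k$ over difference frames, which will give the lower bound in Theorem~\ref{th:ack}. It has variables $I_i$ for $0\leq i\leq k$, and $C_i^0,C_i^1$ for $0\leq i<k$. Let $\tau_i=\exists I_i$ and $\tau=\bigvee_{i\leq k}\tau_i$. Then $\eta_k$ is $\mathsf{G}^+\forall$ applied to the conjunction of the following, for all $i<k$ and $b\in\{0,1\}$:
\begin{itemize}
\item[(1)] $I_i\to\neg\F I_i$;
\item[(2)] $I_i\to\F\bigl((\bigvee_{j>i}\tau_j)\wedge\F^+(\tau\wedge(C_i^0\vee C_i^1))\bigr)$;
\item[(3)] $C_i^b\to\neg\Diamond C_i^b$;
\item[(4)] $\tau_k\to\neg\F\tau$.
\end{itemize}
Suppose $\eta_k$ holds at time $t$. A \emph{tick} is a time from $t$ onwards at which $\tau$ holds, and its \emph{degree} is the greatest $i$ such that $\tau_i$ holds. By (1), distinct ticks of degree $i<k$ ``issue'' distinct elements. By (2), each such element is ``collected'' at a tick, which comes at or after a later tick of higher degree. By (3), every tick has two slots for collecting elements of each degree.

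\emph{There are only finitely many ticks.} We show by induction on $i\leq k$ that a convex set $J$ of ticks is finite if its degrees are below $i$ and only finitely many ticks come after it. For $i=0$, it is empty. Suppose its degrees are at most $i<k$. The elements issued by its ticks of degree $i$ are collected after $J$, so those ticks are finitely many. They divide the rest of $J$ into finitely many convex sets, to which the inductive hypothesis applies from right to left. Finally, by (4), a tick of degree $k$ is the last one, so the case $i=k$ applies to the set of all other ticks.

\emph{For every $1\leq\ell\leq A_{k-2}(k-2)$, there is a model over $\Rat$ whose ticks are $0,\ldots,\ell-1$.} We build a list of ticks from right to left. Given $n$ ticks, procedure $\mathrm{Grow}(i)$ prepends a tick $s$ of degree $i$, and if $i>0$ it then calls $\mathrm{Grow}(i-1)$ exactly $n+1$ times. The ticks from $s$ onwards have $2(n+1)$ slots of degree $i-1$, of which at most $n$ were taken. So the $n+1$ new ticks of degree $i-1$ can be given distinct free slots among them. The resulting number $f_i(n)$ of ticks satisfies $f_0(n)=n+1$ and $f_{i+1}(n)=f_i^{n+1}(n+1)$, so $f_i\geq A_i$. From the empty list, $\mathrm{Grow}(k)$ thus produces
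\[f_{k-1}(1)\;\geq\;A_{k-1}(1)\;\geq\;A_{k-2}(k-2)\]
ticks. Keep the last $\ell$ of them. Give each its own element, present at all times, which satisfies $I_i$ only at that tick and $C_i^b$ only at its slot (if any), where $i$ is the degree.
\end{example}

\subsubsection*{Types and Configurations}

Fix a setting and a formula $\varphi$. A \emph{type} is a set of subformulae of $\varphi$ that respects $\neg$ and $\wedge$, and $Q$ is the set of all types. For a type $q$, let
\[\now(q)=\{\psi\in q:\F\psi\text{ is a subformula of }\varphi\},\qquad\later(q)=\{\psi:\F\psi\in q\}.\]
We write $q\leadsto q'$ iff $\later(q)\supseteq\now(q')\cup\later(q')$. This relation is transitive, and it holds between the types of an element of a model at any two times $t<u$.

A \emph{labelled frame} has a type for each element, and we apply $\now$, $\later$ and $\leadsto$ to elements through their types. It is \emph{coherent} iff, for every subformula $\Diamond\psi$, an element has $\Diamond\psi$ in its type exactly when some successor has $\psi$ in its type. The \emph{slice} of a model at time $t$ is the coherent labelled frame on $D_t$ in which each element is labelled by the subformulae that it satisfies at $t$.

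A \emph{homomorphism} is a map that preserves the relation. For labelled frames, we write $S\preceq S'$ iff some homomorphism from $S$ to $S'$ also preserves types.

A \emph{shape} is a finite, possibly empty, frame $X$. According to the kind, it is required to be a difference frame, a linear frame, or a forest in which $xRy$ means that $x$ is a proper ancestor of $y$. Subsets of shapes carry the induced relation, and are shapes. An \emph{extension} $X+y$ is a shape that consists of $X$ and one more element $y$, which for forests must be a leaf. Up to the name of $y$, there are at most $|X|+1$ extensions.

A \emph{configuration} is a labelled shape. It is \emph{viable} iff it is $\preceq$ some slice of some model of the setting (which need not satisfy $\varphi$). A labelled frame $S$ \emph{avoids} a set $B$ of configurations iff no $b\in B$ has $b\preceq S$.

\begin{remark}
Viability allows the slice to contain arbitrary junk, so it is downward closed under $\preceq$. Since embeddings are homomorphisms, $\preceq$ is a well-quasi-order on configurations. For difference frames, configurations are vectors in $\Nat^Q$ ordered pointwise, like the abstract configurations of \citet{JL11}.
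\end{remark}

\subsection{Templates}

A \emph{template} is a finite nonempty coherent labelled frame $\tuple{H,\to}$, whose elements we call \emph{points}, such that:
\begin{itemize}
\item for the difference kind, distinct points are related both ways, and a reflexive point is the only point of its type;
\item for the linear kind, $\to$ is transitive, and distinct points are related at least one way;
\item for the transitive kind, $\to$ is transitive.
\end{itemize}
A \emph{placement} of a shape $X$ is a template $H$ together with a homomorphism $\mu:X\to H$. It makes $X$ into a configuration which is $\preceq H$. One may think of a reflexive point as having room for unlimited junk.

Placements have an amalgamation property, in the sense of Fra\"{\i}ss\'e. Suppose $\mu$ is a placement of $X$, $Y\subseteq X$, and $\nu$ is a placement of an extension $Y+y$ in the same template that agrees with $\mu$ on $Y$. We say that $z\in X\setminus Y$ \emph{realises} $\nu$ iff $\mu(z)=\nu(y)$ and $z$ is related to the elements of $Y$ exactly as $y$ is.

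\begin{proposition}\label{pr:amalg}
For $\mu$ and $\nu$ as above, either some element of $X$ realises $\nu$, or $\mu$ extends to a placement of an extension of $X$ whose new element realises $\nu$.
\end{proposition}

\begin{proof}
Let $p=\nu(y)$. For forests, add $y$ to $X$ as a leaf with the same parent (if any) as in $Y+y$, and use transitivity of $\to$.

For the other two kinds, suppose first that $p$ is irreflexive and $p=\mu(z)$ for some $z\in X$. Then $z\notin Y$, since $y$ is related to each element of $Y$ in some direction. For the difference kind, $z$ thus realises $\nu$. It does so for the linear kind too, because an element $u\in Y$ that compares differently with $y$ and with $z$ would give $p\to\mu(u)\to p$.

Otherwise, we add $y$ to $X$ and place it at $p$. For the difference kind, there is nothing to check. For the linear kind, each $\mu(z)$ is related to $p$ at least one way. Put $y$ above exactly those $z$ such that either $p\not\to\mu(z)$, or $z$ is at or below some element of $Y$ which is below $y$ in $Y+y$. By transitivity, those $z$ form an initial segment and satisfy $\mu(z)\to p$. All other $z$ satisfy $p\to\mu(z)$. The segment contains exactly the elements of $Y$ that were below $y$.
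\end{proof}

The next proposition says that finitely many templates suffice for all slices that avoid given patterns. Its second part is a transitive filtration \citep{Segerberg71}, and resembles the construction of duals of trees \citep{NT00}.

\begin{proposition}\label{pr:cover}
Given a finite set $B$ of configurations, we can compute a finite set $\HH_B$ of templates that avoid $B$, such that every slice that avoids $B$ is $\preceq$ some member of $\HH_B$.
\end{proposition}

\begin{proof}
Let $S$ be a slice that avoids $B$.

For the difference kind, let $K\geq 2$ be least such that all members of $B$ have at most $K$ elements. For each type that occurs at least $K$ times in $S$, merge its elements into one reflexive point. The result $H$ is coherent because $K\geq 2$, and $S\preceq H$. Any configuration with at most $K$ elements which is $\preceq H$ is also $\preceq S$, so $H$ avoids $B$. We take for $\HH_B$ all templates, up to isomorphism, that avoid $B$ and have fewer than $K$ points of each type. There are at most $(K+1)^{|Q|}$ of them, each with at most $K|Q|$ points.

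For the other kinds, regard the members of $B$ as disjoint forests, with $n$ nodes in total. For $x\in S$, let $W(x)$ be the set of nodes $v$ such that the subtree rooted at $v$ has a type-preserving homomorphism to $S$ that sends $v$ to $x$. Let $U(x)=\bigcup_{xRy}W(y)$, and let $g(x)=\tuple{q,W(x),U(x)}$ where $q$ is the type of $x$. Let $H$ be the image of $g$, labelled by first components. We put $\tuple{q,W,U}\to\tuple{q',W',U'}$ iff $U\supseteq W'\cup U'$ and $q$ contains each subformula $\Diamond\psi$ for which $q'$ contains $\psi$ or $\Diamond\psi$.

The relation $\to$ is transitive, and $g$ is a surjective homomorphism since $R$ is transitive. It follows that $H$ is coherent, and that distinct points are related if $S$ is linear. So $H$ is a template and $S\preceq H$.

Suppose $f$ witnesses $b\preceq H$ for some $b\in B$. We show by induction from the leaves that $f(v)=g(x)$ implies $v\in W(x)$. Each child $v'$ of $v$ belongs to the second component of $f(v')$, and hence to $U(x)$. Thus the subtree at $v'$ maps to $S$ with $v'$ sent to a successor of $x$. By transitivity, these maps combine to show $v\in W(x)$. Applying this to the roots gives $b\preceq S$, a contradiction. We take for $\HH_B$ all templates, up to isomorphism, that avoid $B$ and have at most $|Q|4^n$ points.
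\end{proof}

\subsection{Mosaics}

Fix a finite set $\HH$ of templates. To represent the end of time, we use an additional frame $\infty$ with one reflexive point, for which $\now$ and $\later$ are empty. The unique map from a shape to it is also written $\infty$, and is treated as a placement.

A \emph{mosaic} is a triple $\tuple{X,\mu,\nu}$, considered up to renaming the elements of $X$, such that:
\begin{itemize}
\item $X$ is a shape, and $\mu$ is a placement of $X$ in a member of $\HH$;
\item $\nu$ is a placement of $X$ in a member of $\HH$, or is $\infty$;
\item $\mu(x)\leadsto\nu(x)$ for all $x\in X$.
\end{itemize}
It describes the same elements at two times. Its \emph{restriction} to $Y\subseteq X$ is written $\tuple{Y,\mu,\nu}$. It is \emph{initial} iff $X=\{x\}$, the type of $\mu(x)$ contains $\varphi$, and $\nu=\infty$. A \emph{defect} is a pair $\tuple{x,\psi}$ with
\[\psi\in\later(\mu(x))\setminus\bigl(\now(\nu(x))\cup\later(\nu(x))\bigr).\]
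A placement $\kappa$ of $X$ in a member of $\HH$ \emph{splits} the mosaic within a set $M$ iff $\tuple{X,\mu,\kappa}$ and $\tuple{X,\kappa,\nu}$ are both in $M$.

Let $M_0$ be the set of all mosaics. Let $M_{k+1}$ consist of those $\tuple{X,\mu,\nu}\in M_k$ such that:
\begin{itemize}
\item[(i)] whenever $\mu$ extends to a placement $\mu'$ of an extension $X+y$, there exists $\nu'$ extending $\nu$ with $\tuple{X+y,\mu',\nu'}\in M_k$;
\item[(ii)] for each defect $\tuple{x,\psi}$, some $\kappa$ with $\psi\in\now(\kappa(x))$ splits the mosaic within $M_k$;
\item[(iii)] if the setting is dense, some $\kappa$ splits the mosaic within $M_k$.
\end{itemize}
The \emph{depth} of $\HH$ is the least $N$ with $M_N=M_{N+1}$. We call $\HH$ \emph{successful} iff this $M_N$ contains an initial mosaic.

\begin{proposition}\label{pr:mosaic}
Each $M_k$ is closed under restrictions. The depth of $\HH$ exists and is computable, and it is decidable whether $\HH$ is successful.
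\end{proposition}

\begin{proof}
Closure is clear for $M_0$. Assume it for $M_k$, and consider a restriction to $Y$ of some $\tuple{X,\mu,\nu}\in M_{k+1}$. It is in $M_k$, and it inherits (ii) and (iii) by restricting $\kappa$. For (i), apply Proposition~\ref{pr:amalg} to the given placement of $Y+y$. If some $z\in X$ realises it, restrict $\tuple{X,\mu,\nu}$ to $Y\cup\{z\}$. Otherwise, apply (i) to the resulting extension of $X$, and then restrict.

For a fixed pair of targets $H$ and $H'$, mosaics are shapes labelled from $H\times H'$, so they are well-quasi-ordered by restriction. There are finitely many such pairs. Any choice of $m_k\in M_k\setminus M_{k+1}$ gives a bad sequence, so the depth exists.

For each pair of targets, we can compute a sentence of monadic second-order logic that defines $M_k$ on the labelled shapes, by recursion on $k$. In (ii) and (iii), the placement $\kappa$ is quantified as a tuple of sets. In (i), the extension is specified by the parent or the predecessor of $y$, if any, and there are finitely many possibilities for $\mu'(y)$ and $\nu'(y)$. A statement about $X+y$ is rewritten as one about $X$ by splitting each quantifier into cases, according to whether its value is, or contains, $y$. Monadic second-order logic is decidable on finite labelled forests \citep{TW68}, and hence on finite linear orders and finite sets. We can therefore test whether $M_k=M_{k+1}$, and whether $M_k$ contains an initial mosaic.
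\end{proof}

\section{Decidability Over Linear Orders}

\begin{theorem}\label{th:dec}
For difference, linear and transitive frames, satisfiability is decidable over the class of all linear orders and over $\Rat$.
\end{theorem}

\begin{proof}
Fix a setting and $\varphi$. For a finite set $\HH$ of templates, let $N$ be its depth, let $h$ be the largest number of points of a member, and put
\[\gamma=2h+|\varphi|+2^N+1,\qquad e(\HH)=(2\gamma)^{2^N}.\]
Call a configuration a \emph{test} for $\HH$ iff it has at most $e(\HH)$ elements and is $\preceq$ some member of $\HH$. We shall prove:
\begin{itemize}
\item[(I)] If $\HH$ is successful, then $\varphi$ is satisfiable.
\item[(II)] Suppose that $\varphi$ is satisfiable, that every slice of every model is $\preceq$ some member of $\HH$, and that every test for $\HH$ is viable. Then $\HH$ is successful.
\end{itemize}

These yield the following procedure, which never has to decide viability. It explores a tree of finite sets $B$ of configurations, with root $\emptyset$. If $\HH_B$ is successful, the procedure accepts. Otherwise, the children of $B$ are the sets $B\cup\{c\}$, where $c$ ranges over the tests for $\HH_B$ up to isomorphism. If the tree is exhausted, the procedure rejects. Each step is effective by Propositions \ref{pr:cover} and~\ref{pr:mosaic}.

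Since the members of $\HH_B$ avoid $B$, so do the tests. The configurations added along a branch thus form a bad sequence, and the tree is finite by K\"onig's Lemma. If the procedure accepts, $\varphi$ is satisfiable by (I). Conversely, let $\varphi$ be satisfiable, and suppose $B$ has no viable member, as is true of the root. Then every slice avoids $B$, and so is $\preceq$ some member of $\HH_B$. By (II), either $\HH_B$ is successful, or $B$ has a child that again has no viable member. As the tree is finite, the procedure accepts.

\medskip
\emph{Proof of (I).} Let $M=M_N=M_{N+1}$. A \emph{stage} consists of times $t_0<\cdots<t_n$, shapes $X_0\subseteq\cdots\subseteq X_n$, and placements $\mu_i$ of the $X_i$ in members of $\HH$, such that
\[\tuple{X_i,\mu_i,\mu_{i+1}}\in M\quad\text{for all }i\leq n,\text{ where }\mu_{n+1}=\infty.\]
An initial mosaic in $M$ gives a stage with $n=0$. A stage can be enlarged in two ways, neither of which alters what has already been defined.
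\begin{itemize}
\item \emph{Adding a time.} If $\kappa$ splits the $i$th mosaic within $M$, we can insert a time immediately after $t_i$, with shape $X_i$ and placement $\kappa$.
\item \emph{Adding an element.} Suppose $\mu_i$ extends to a placement $\mu'$ of $X_i+y$, where $y$ is fresh. By (i), there is a mosaic $\tuple{X_i+y,\mu',\nu'}\in M$ in which $\nu'$ agrees with $\mu_{i+1}$ on $X_i$. We add $y$ to $X_i$, and if $i=n$ we are done. Otherwise, we apply Proposition~\ref{pr:amalg} to $\mu_{i+1}$ and $\nu'$. If some $z\in X_{i+1}\setminus X_i$ realises $\nu'$, we rename $y$ to $z$ wherever it has been added, and stop. If not, $\mu_{i+1}$ extends to some $X_{i+1}+y$ in which $y$ realises $\nu'$, and we repeat with $i+1$.
\end{itemize}
Each of the following requirements can be met by one such operation, and then remains met.
\begin{itemize}
\item[(R1)] If $x\in X_i$ and $\mu_i(x)\to p$, then some $y\in X_i$ has $xRy$ and $\mu_i(y)=p$. For this, apply Proposition~\ref{pr:amalg} with $Y=\{x\}$, and add an element if necessary.
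\item[(R2)] If $x\in X_i$ and $\psi\in\later(\mu_i(x))$, then $\psi\in\now(\mu_l(x))$ for some $l>i$. For this, take the greatest $j\geq i$ with $\psi\in\later(\mu_j(x))$. Either $\psi\in\now(\mu_{j+1}(x))$, or $\tuple{x,\psi}$ is a defect of the $j$th mosaic and we add a time by (ii).
\item[(R3)] In a dense setting, there is a time between any two given times, and after any given time. For this, use (iii).
\end{itemize}
Build an increasing sequence of stages in which every requirement that arises is eventually met. In its union, let $T$ be the set of times, $D_t$ the union of the shapes at $t$, and $\mu_t$ the union of the placements at $t$. Let $\tuple{D,R}$ be the union of all the shapes. It is a frame of the right kind, since each finite subset lies in a shape. Let a variable hold at $t,x$ iff it is in the type of $\mu_t(x)$.

By induction, any subformula holds at $t,x$ iff it is in that type. For $\Diamond\psi$, this follows from coherence, from $\mu_t$ being a homomorphism, and from (R1). For $\F\psi$, it follows from transitivity of $\leadsto$ and from (R2). Hence $\varphi$ holds at the first time. In a dense setting, $T$ is isomorphic to the nonnegative rationals by (R3), and we extend the model to $\Rat$ by repeating the first domain and valuation at all earlier times.

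\medskip
\emph{Proof of (II).} We shall construct a finite sequence of \emph{moments} $0,\ldots,n$. Moment $i$ has a shape $X_i$, a placement $\mu_i$ of it in a member of $\HH$, and a \emph{rank} $r_i\in\{0,\ldots,N\}$. It also assigns a rank in $\{0,\ldots,N\}$ to each element of $X_i$, and we write $X_i^k$ for the set of elements whose rank is at least $k$. We shall have $r_0=N$, the mosaic $\tuple{X_0^N,\mu_0,\infty}$ will be initial, and:
\begin{itemize}
\item[(a)] if $i<j$, then $X_i^k\subseteq X_j^k$ for all $k$, and $\mu_i(x)\leadsto\mu_j(x)$ for all $x\in X_i$.
\end{itemize}
Moreover, whenever $1\leq k\leq r_i$:
\begin{itemize}
\item[(b)] every placement of an extension of $X_i^k$ that extends the restriction of $\mu_i$ is realised by an element of $X_i^{k-1}$;
\item[(c)] if $x\in X_i^k$ and $\psi\in\later(\mu_i(x))$, then some $l>i$ has $r_l\geq k-1$ and $\psi\in\now(\mu_l(x))$;
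\item[(d)] in a dense setting, there is a moment after $i$ of rank at least $k-1$, and the first such moment has rank exactly $k-1$.
\end{itemize}

Let us first see that this suffices. Put $\mu_{n+1}=\infty$ and $r_{n+1}=N$. We claim that
\[\tuple{X_i^k,\mu_i,\mu_j}\in M_k\quad\text{whenever }i<j\leq n+1\text{ and }r_i,r_j\geq k.\]
The case $i=0$, $j=n+1$, $k=N$ says that $\HH$ is successful.

For $k=0$, the claim follows from (a). For $k\geq 1$, the mosaic is a restriction of $\tuple{X_i^{k-1},\mu_i,\mu_j}$, which is in $M_{k-1}$ by the inductive hypothesis. By Proposition~\ref{pr:mosaic}, it is thus in $M_{k-1}$, and it satisfies (i) because of (b). Next, if $i<l<j$ and $r_l\geq k-1$, then $\mu_l$ splits it within $M_{k-1}$. Indeed, the two halves are restrictions of $\tuple{X_i^{k-1},\mu_i,\mu_l}$ and $\tuple{X_l^{k-1},\mu_l,\mu_j}$. For a defect $\tuple{x,\psi}$, take $l$ from (c). If $l\geq j$, then $\psi$ would be in $\now(\mu_j(x))\cup\later(\mu_j(x))$ by (a), so $l<j$ and (ii) holds. In a dense setting, the moment given by (d) precedes $j$, so (iii) holds.

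We now construct the moments from left to right, keeping a collection of open \emph{requests}. A request is a pair $\tuple{x,\psi}$ together with a rank. After moment $i$, each open request will satisfy $\psi\in\later(\mu_i(x))$.

To begin moment $0$, take a slice with an element whose type contains $\varphi$, and map the slice to a member of $\HH$. That gives a placement of a one-element shape. Both the moment and the element get rank $N$.

Once a moment $i$ has been begun, we \emph{complete} it as follows.
\begin{itemize}
\item[(1)] For $k=r_i,r_i-1,\ldots,1$ in turn, let $Y$ be the current set of elements of rank at least $k$. There are at most $(|Y|+1)h$ placements of extensions of $Y$ that extend the restriction of $\mu_i$. For each, use Proposition~\ref{pr:amalg} to find or add an element that realises it, and give that element rank $k-1$.
\item[(2)] For each $x\in X_i$, let $k$ be the minimum of $r_i$ and the rank of $x$. If $k\geq 1$, open a request $\tuple{x,\psi}$ of rank $k-1$ for each $\psi\in\later(\mu_i(x))$.
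\end{itemize}
The elements chosen in round $k$ of (1) are outside $Y$. So no rank decreases, and later rounds change neither $X_i^k$ nor $X_i^{k-1}$. Hence (b) holds.

We shall check below that $|X_i|\leq e(\HH)$. The configuration given by $\mu_i$ is therefore a test, and so it is viable. Choose a model, a time $t$, and a type-preserving homomorphism $f$ from that configuration to the slice at $t$. (The model may be unrelated to those chosen for earlier moments.) For each open request $\tuple{x,\psi}$, choose an \emph{appointment}: a time after $t$ at which $f(x)$ satisfies $\psi$. Then choose a time $u>t$ in one of two ways.
\begin{itemize}
\item For an \emph{ordinary} moment, $u$ is the earliest appointment. We close the requests whose appointment is $u$, and let $r_{i+1}$ be the greatest of their ranks.
\item For a \emph{filler}, which occurs only in dense settings, $u$ is earlier than all appointments. No request is closed, and $r_{i+1}$ is prescribed below.
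\end{itemize}
Let $g$ be a type-preserving homomorphism from the slice at $u$ to a member of $\HH$. We begin moment $i+1$ with the shape $X_i$, the current ranks of its elements, and the placement $g\circ f$. This ensures (a). Each request that stays open has its appointment after $u$, so $\psi\in\later(\mu_{i+1}(x))$ as promised.

To schedule the fillers, let $w_0$ be the empty sequence, and let $w_{m+1}=w_m\cdot m\cdot w_m$. In a dense setting, each ordinary moment of rank $m$ (we count moment $0$ as ordinary) is immediately followed by fillers whose ranks form $w_m$. Whenever no filler is due, we make an ordinary moment if some request is open, and stop otherwise.

By induction on $m$, each entry $m'$ of $w_m$ is immediately followed by $w_{m'}$. Also, $w_k$ is a prefix of $w_m$ for $k\leq m$. In a dense setting, every moment of rank at least $k\geq 1$ is thus followed by ranks $w_k$, whose greatest entry is $k-1$. That gives (d). If the construction stops, then all requests have been closed, which gives (c).

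It remains to bound the construction. At any point in it, let $a_k$ be the number of moments of rank at least $k$, plus the number of elements whose current rank is at least $k$. We have $a_N=2$. For $k\geq 1$, the objects of rank exactly $k-1$ are as follows.
\begin{itemize}
\item Elements, each chosen in round $k$ at a moment of rank at least $k$. There are at most $a_k(a_k+1)h$ of them.
\item Ordinary moments, each of which closes a request of rank $k-1$. Such a request was opened at a moment of rank at least $k$ for an element of rank at least $k$, so there are at most $a_k^2|\varphi|$ of them.
\item Fillers, each in the block that follows an ordinary moment of rank at least $k$. There are at most $a_k2^N$ of them.
\end{itemize}
Hence $a_{k-1}\leq\gamma a_k^2$, that is, $\gamma a_{k-1}\leq(\gamma a_k)^2$. It follows that $a_0\leq(2\gamma)^{2^N}=e(\HH)$ throughout. So every $X_i$ has at most $e(\HH)$ elements, and the construction stops.
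\end{proof}

The expanding product $L_1\eprod L_2$ of two modal logics is defined by models like ours, except that time is any frame for $L_1$, and each time carries a frame for $L_2$ which is an induced subframe of those at accessible times \citep{GKWZ06}. Frames for $\mathbf{K4}$ are the transitive ones. Frames for $\mathbf{K4.3}$ are those in which, moreover, any two distinct successors of an element are related. For $\mathbf{S4}$ and $\mathbf{S4.3}$, reflexivity is added. Frames for $\mathbf{Diff}$ are the symmetric ones in which $xRyRz$ implies $x=z$ or $xRz$.

\begin{corollary}
The logic $L_1\eprod L_2$ is decidable for $L_1\in\{\mathbf{K4.3},\mathbf{S4.3}\}$ and $L_2\in\{\mathbf{Diff},\mathbf{K4},\mathbf{S4},\mathbf{K4.3},\mathbf{S4.3}\}$.
\end{corollary}

\begin{proof}
Reflexivity is eliminated by replacing $\F\psi$ with $\psi\vee\F\psi$, or $\Diamond\psi$ with $\psi\vee\Diamond\psi$. In the remaining cases, each of our models of the corresponding kind is a model of the product.

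Conversely, suppose $\varphi$ holds at $t,x$ in a model of the product. Keep only $t$ and its successors. Their frames form a chain, and in its union we keep only $x$ and its successors. Time is now a linear sequence of clusters, and the domain is constant on each. As in bulldozing \citep{Segerberg71}, replace each reflexive cluster $C$ by $\Nat\times C$, ordered lexicographically using any linear order on $C$. If $L_2=\mathbf{K4.3}$, do the same in the union frame. If $L_2=\mathbf{Diff}$, distinct elements are already related, and we replace each reflexive element by two irreflexive ones. Pull back the domains and valuations along the projections. This preserves truth of formulae and gives a model in our sense, so Theorem~\ref{th:dec} applies.
\end{proof}

\section{Complexity With Counting}

For difference frames, we now bound the procedure of the previous section, and match the bound using Example~\ref{ex:ticks}. The templates that it meets may be very large, so the point of the analysis is that mosaics can be described by vectors whose dimension depends only on the formula.

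\begin{theorem}\label{th:ack}
Satisfiability of FOLTL$^{\neq}$ with expanding domains is \textsc{Ackermann}-complete, over the class of all linear orders and over $\Rat$.
\end{theorem}

\begin{proof}
We begin with the upper bound. Let $d=|Q|(|Q|+1)$ and $K_0=\max(2,|\varphi|,d)$. Consider a node $B$ of the search tree whose members have at most $K\geq K_0$ elements. By the proof of Proposition~\ref{pr:cover}, the templates in $\HH_B$ have at most $h\leq K|Q|$ points, and there are at most $p=((K+1)^{|Q|}+1)^2$ pairs of targets for mosaics.

Say that elements of a mosaic are \emph{alike} iff they have the same type under $\mu$ and the same type under $\nu$, where $\infty$ counts as one more type. The \emph{profile} of a mosaic is its pair of targets, together with the vector in $\Nat^d$ that counts the elements for each pair of types. Mosaics with equal profiles differ only by composing $\mu$ and $\nu$ with type-preserving automorphisms of their targets. By induction on $k$, such compositions preserve membership in $M_k$. By Proposition~\ref{pr:mosaic}, membership in $M_k$ is therefore downward closed in terms of profiles.

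Let $\theta_k=(h+1)|Q|^k$. We claim:
\begin{itemize}
\item[(*)] If $m\in M_k$ has at least $\theta_k$ alike elements, then the mosaic $m^+$ obtained by adding a copy of one of them is in $M_k$.
\end{itemize}
As $\theta_k>h$, two of those elements have the same image under $\mu$. That point is reflexive, so it is the image of all of them. The same holds for $\nu$. Thus $m^+$ is a mosaic, which settles $k=0$.

Suppose $m\in M_{k+1}$ has at least $\theta_{k+1}$ alike elements. Then $m^+\in M_k$ by the inductive hypothesis. For (i), delete the copy from the given extension, apply (i) to $m$, and restore the copy by the inductive hypothesis. For (ii), we may assume by symmetry that the defect is not at the copy. For both (ii) and (iii), take a suitable $\kappa$ that splits $m$. At least $\theta_k$ of the alike elements have the same type under $\kappa$. Place the copy with them, and apply the inductive hypothesis to both halves. This proves (*).

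Let $N$ be the depth of $\HH_B$. For each $k<N$, choose $m_k\in M_k\setminus M_{k+1}$ with fewest elements. The entries of its vector are at most $\theta_{k+1}$. Otherwise, deleting one element would give a member of $M_{k+1}$, and (*) would put $m_k$ there too. The profiles of the $m_k$ form a bad sequence. With $n=\max(p,d,h+1)$, we have $\theta_{k+1}\leq n^{k+2}\leq A_3(n+k)$, so $N\leq A_{2d+6}(n)$ by Proposition~\ref{pr:length}.

Now $n$ is elementary in $K$, and $e(\HH_B)$ is elementary in $K$ and $N$. Hence there is an absolute constant $c_0$ such that $e(\HH_B)\leq A_{2d+c_0}(K)$. Along any branch, the $i$th configuration added (counting from $0$) thus has at most
\[A_{2d+c_0}^{\,i+1}(K_0)\;\leq\;A_{2d+c_0+1}(K_0+i)\]
elements. Those configurations form a bad sequence in $\Nat^{Q}$, so Proposition~\ref{pr:length} applies again. We conclude that the height of the search tree, and all values of $K$, $N$ and $e(\HH_B)$ in it, are at most $A_m(m)$ for some $m=O(K_0)$.

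By (*) and downward closure, $M_k$ is determined by its profiles with entries at most $\theta_k$. With that representation, each node is processed in time elementary in $K$ and $N$. The total time is therefore elementary in $A_m(m)$. Since $K_0$ is at most exponential in $|\varphi|$, the problem is in \textsc{Ackermann}.

\medskip
For the lower bound, we use that satisfiability with difference frames and expanding domains over \emph{finite} flows is \textsc{Ackermann}-hard. This was shown by \citet{HK15}, by reduction from reachability for lossy counter machines \citep{Schnoebelen10}. Let $\chi$ be an instance, let $Q$ now be its set of types, and let $m=2|Q|+5$. We claim:
\begin{itemize}
\item[(**)] If $\chi$ is satisfiable over a finite flow, then it is satisfiable over one with at most $A_m(m)$ times.
\end{itemize}
Take a model with times $0,\ldots,\ell-1$ and $\ell$ least, so that $\chi$ holds at time $0$. Thin out its domains from left to right. At time $i$, keep the elements kept earlier, and two elements of each type in the slice (one if there is only one). By induction on subformulae, the types of the kept elements do not change. The $i$th slice now has at most $2|Q|(i+1)\leq A_2(|Q|+i)$ elements.

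Suppose $i<j$ and the $i$th slice maps to the $j$th by a type-preserving injection $f$. Rename the elements at times up to $i$ by $f$, and delete the times $i+1,\ldots,j$. The domains still expand. Types are unchanged, because $x$ at time $i$ and $f(x)$ at time $j$ had the same set $\later$. That contradicts the choice of $\ell$. So the slices form a bad sequence, and Proposition~\ref{pr:length} gives (**).

We may assume that $\chi$ shares no variables with $\eta_{m+2}$. Let $E$ be a further variable. Obtain $\chi^*$ from $\chi$ by recursively replacing $\F\psi$ with $\F(\tau\wedge\psi^*)$ and $\Diamond\psi$ with $\Diamond(E\wedge\psi^*)$. The following formula is computable in exponential time:
\[\chi'\;=\;\eta_{m+2}\,\wedge\,\tau\,\wedge\,E\,\wedge\,\mathsf{G}^+\forall(E\to\neg\F\neg E)\,\wedge\,\chi^*.\]
If $\chi'$ holds in a model over any flow, there are finitely many ticks by Example~\ref{ex:ticks}. Restricting to the ticks and to the elements that satisfy $E$ gives a model of $\chi$ over a finite flow.

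Conversely, suppose $\chi$ holds at time $0$ of a model with times $0,\ldots,\ell-1$. By (**), we may assume that $\ell\leq A_m(m)$. Take the model over $\Rat$ from Example~\ref{ex:ticks} with those ticks. At each time, add to it disjointly the domain and valuation that the model of $\chi$ has at the latest tick so far (at tick $0$ for negative times). Let $E$ hold exactly of the added elements, and let the variables of $\eta_{m+2}$ be false of them. The result satisfies $\chi'$. The reduction is thus correct both for all linear orders and for $\Rat$.
\end{proof}

\section{Monodic Satisfiability}

The proof of (II) does not depend on what the logic can say within a slice. In this section, we use that to replace the one-variable fragment by the two-variable fragment with counting, C$^2$.

\subsubsection*{The Monodic Fragment}

Formulae of \emph{monodic C$^2$} are built from two variables, unary and binary predicate symbols and equality, using the Boolean connectives, the quantifiers $\exists^{\geq n}$, and $\F$. The operator $\F$ may be applied only to formulae with at most one free variable. A model has a flow, expanding nonempty domains $D_t$, and an arbitrary interpretation of the predicate symbols over each $D_t$. Quantifiers at time $t$ range over $D_t$. Constants whose values change with time can be simulated by unary predicates that always hold of exactly one element.

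\subsubsection*{Decidability of Satisfiability}

The fragment contains FOLTL$^{\neq}$, so the lower bound of Theorem~\ref{th:ack} applies to it.

\begin{theorem}\label{th:c2}
Satisfiability of monodic C$^2$ with expanding domains is decidable over the class of all linear orders and over $\Rat$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a sentence, and let $\Sigma$ consist of its subformulae with at most one free variable. We regard each of them as a property of elements, constant if it is a sentence. Types are now the subsets of $\Sigma$, the sets $\now$ and $\later$ are as before, and slices are labelled difference frames.

The \emph{surrogate} of a subformula \citep{HWZ00} is obtained by replacing each outermost $\F\psi$ with an atom, using a fresh predicate symbol for $\psi$ that is unary or nullary according to the free variables of $\psi$. In a classical structure for the enlarged signature, the type of an element consists of the members of $\Sigma$ whose surrogates it satisfies. The \emph{census} of the structure is the vector in $(\Nat\cup\{\omega\})^Q$ that counts the elements of each type, where $\omega$ stands for any infinite number.

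It is decidable whether a vector is a census, since satisfiability of C$^2$ is decidable \citep{GOR97}. Indeed, finite entries are expressed by counting quantifiers. An entry $\omega$ is expressed by saying that a fresh binary predicate is an injective and nonsurjective function on the elements of that type. Nullary symbols are eliminated by trying their truth values.

To a census $v$ corresponds a labelled frame, with $v(q)$ irreflexive points of type $q$ if $v(q)$ is finite, and one reflexive point otherwise. Distinct points are related. We take these frames as the templates, in place of the coherent ones. Propositions \ref{pr:amalg} and~\ref{pr:mosaic}, and claim (II), did not use coherence, so they remain true.

Claim (I) also remains true. Replace (R1) by the requirements that, at each time, every irreflexive point of the template has a preimage, and every reflexive point has at least $n$ preimages, for each $n$. They are met by adding elements. Each $D_t$ is then countable, and its numbers of elements of each type are given by the census of its template. By the L\"owenheim--Skolem Theorem, some countable structure has that census, and we transport it to $D_t$ by a type-preserving bijection. By induction, a subformula holds at $t$ under an assignment iff its surrogate holds in the structure on $D_t$. The only nonclassical case is $\F\psi$, which follows from (R2) and transitivity of $\leadsto$.

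We next show that some finite set of templates has the two properties that (II) requires of it. Let $V$ be the set of censuses of slices of models. Let $\overline{V}$ be its closure in the product topology on $(\Nat\cup\{\omega\})^Q$, where $n$ tends to $\omega$. Each $v\in\overline{V}$ is a census, by the compactness theorem. Each finite vector below $v$ is below a member of $V$, and so is viable. The supremum of a chain in $\overline{V}$ lies in $\overline{V}$, so every member is below a maximal one. The maximal members are finitely many, since $(\Nat\cup\{\omega\})^Q$ is well-quasi-ordered. Let $\HH$ consist of their templates. Then every slice is $\preceq$ some member of $\HH$, and every test for $\HH$ is viable.

By (I) and (II), $\varphi$ is thus satisfiable iff some finite set of templates is successful. Hence the satisfiable sentences are recursively enumerable. So are the unsatisfiable ones, by the standard translation into two-sorted first-order logic. For $\Rat$, the translation includes the axioms of dense linear orders without endpoints, which suffices by the L\"owenheim--Skolem Theorem.
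\end{proof}

\section{Concluding Remarks}

Of the open entries in the classification of \citet{HK15}, the flow $\mathbb{R}$ remains. The proof of (I) produces a countable flow, and gives no way of filling its gaps.

We also do not know whether ``until'' can be added. Its negation asks for a witness before a given time, whereas the construction for (II) relies on every request being free to wait. Finally, for linear and transitive frames, Theorem~\ref{th:dec} gives decidability but leaves the exact complexity undetermined.

\end{document}
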